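\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}

\title[The optimal mass for mixed interactions]{The optimal mass in the mean-field games model with mixed interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radial stationary mean-field games with a power Hamiltonian and mixed interactions reduce to the problem $-\Delta_pu=\lambda u^{p-1}+\mu u^{q_1-1}+u^{q_2-1}$, $u>0$, $\|u\|_p=a$ in $\R^N$, where $p<q_1<p+\frac{p^2}{N}<q_2\le p^*$. For all these exponents we prove that there is a threshold $\mu_a^\sharp$ such that the problem has at least two radial solutions for $0<\mu<\mu_a^\sharp$, at least one for $\mu=\mu_a^\sharp$ and none for $\mu>\mu_a^\sharp$. We also find the exact ranges of $\mu$ in which the energy has a radial minimizer on each half of the Pohozaev manifold. Both end strictly before $\mu_a^\sharp$. This improves the existence theorems of Li, Liu, Wei and Wu and answers their question on the optimal mass. The main step is to show that the radial solutions form a single curve, parametrized by their maximum.
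\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Mean-field games were proposed in \cite{HMC,LL} as models for large populations of rational agents. A stationary equilibrium in $\R^N$, with density $m$ and value function $v$, solves
\begin{equation}\label{MFG}
-\Delta v+H(\nabla v)+\lambda=f(m),\qquad -\Delta m=\operatorname{div}\big(m\nabla H(\nabla v)\big),
\end{equation}
with prescribed total mass $\int m$. We take $H=C_H|\cdot|^{p'}$, where $p'=\frac{p}{p-1}$, and the aggregating interaction $f(m)=-c_1m^{q_1/p-1}-c_2m^{q_2/p-1}$ with $c_i>0$. In the radial setting, the substitution $m=u^p$ and a scaling turn \eqref{MFG} into
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=\lambda u^{p-1}+\mu u^{q_1-1}+u^{q_2-1},\quad u>0\quad\text{in }\R^N,\\
\|u\|_p=a,\quad u\in W^{1,p}(\R^N);
\end{cases}
\end{equation}
see \cite{Cirant} and \cite[Section~1.1]{LLWW}. Here $a,\mu>0$ are given and $\lambda\in\R$ is unknown. We always assume that
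\begin{equation}\label{H}
N\ge2,\qquad 1<p<q_1<p+\frac{p^2}{N}<q_2<\infty,\qquad q_2\le p^*=\frac{Np}{N-p}\ \text{ if }p<N.
\end{equation}
In terms of
\[
k_i=q_i-p,\qquad \gamma_i=\frac Np-\frac N{q_i},\qquad \beta_i=q_i\gamma_i=\frac{Nk_i}{p},
\]
this means that $0<\beta_1<p<\beta_2$ and $\gamma_1<\gamma_2\le1$.

To describe the earlier results, put
\[
M(u)=\|u\|_p^p,\quad A_i(u)=\|u\|_{q_i}^{q_i},\quad K(u)=\|\nabla u\|_p^p,\quad T(u)=\frac{\gamma_2A_2(u)}{K(u)}.
\]
The energy of \eqref{P} is $\Psi_\mu=\frac1pK-\frac{\mu}{q_1}A_1-\frac1{q_2}A_2$, and all solutions lie on the Pohozaev manifold
\[
\cP_{a,\mu}=\{u\in W^{1,p}(\R^N)\mid M=a^p,\ K=\mu\gamma_1A_1+\gamma_2A_2\}.
\]
A \emph{dilation} of $u$ is a function $s^{N/p}u(s\,\cdot)$ with $s>0$. At $u\in\cP_{a,\mu}$, the second derivative of $\Psi_\mu$ along the dilations equals
\[
(\beta_2-\beta_1)\big(\tau_0-T(u)\big)K(u),\qquad\text{where }\tau_0=\frac{p-\beta_1}{\beta_2-\beta_1}.
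\]
So the usual parts $\cP^+_{a,\mu}$, $\cP^0_{a,\mu}$, $\cP^-_{a,\mu}$ of the manifold are given by $T<\tau_0$, $T=\tau_0$, $T>\tau_0$. Let $m^\pm(a,\mu)$ be the infimum of $\Psi_\mu$ on $\cP^\pm_{a,\mu}$, and $m^\pm_{rad}(a,\mu)$ the infimum over its radial elements.

For $p=2$ and small $\mu$, Soave \cite{Soave1,Soave2} found two solutions when $q_2<2^*$ and one when $q_2=2^*$. The second solution in the critical case is due to Jeanjean and Le \cite{JL} and to Wei and Wu \cite{WW}. The study of $p\ne2$ began in \cite{ZZ}. For $p=2$ and $q_2=2^*$, Liu and Wu \cite{LW} reached the first extremal value
\[
\mu_a^*=\inf\{\mu>0\mid\cP^0_{a,\mu}\ne\emptyset\}.
\]
The best variational result that we know is due to Li, Liu, Wei and Wu.

\begin{theorem}[{\cite[Theorems~1.5 and~1.7]{LLWW}}]\label{thmLLWW}
Assume \eqref{H} and $p<N$. If $0<\mu\le\mu_a^*$, then $m^\pm(a,\mu)$ are attained by radial solutions of \eqref{P}. There are $\mu^{**}_{a,\pm}>\mu_a^*$ such that $m^\pm_{rad}(a,\mu)$ is attained by a solution for $\mu_a^*<\mu<\mu^{**}_{a,\pm}$. When $q_2=p^*$, the last assertion for $m^-_{rad}$ is made only for $q_1$ close to $p+\frac{p^2}N$.
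\end{theorem}

The inequalities $\mu^{**}_{a,\pm}>\mu_a^*$ come from a perturbation argument, and the question of the optimal mass is raised in \cite{LLWW} and left open.

Other information is available when $p=2$ and $q_2<2^*$. By a global branch argument, Jeanjean, Zhang and Zhong \cite{JZZ} obtained two solutions for small mass and none for large mass, with an undecided range in between. Song and Zou \cite{SZ} recently proved uniqueness at each fixed $\lambda$ for $N\ge5$, and for restricted exponents when $N\le4$. They treat prescribed mass only for $q_2\le2+\frac4N$. However, wherever uniqueness at fixed $\lambda$ holds, it can be combined with \cite{JZZ} to give part~(1) of Theorem~\ref{thmA} below. That route is closed in general: D\'avila, del Pino and Guerra \cite{DPG} found three solutions with the same $\lambda$ when $N=3$, $q_1<4$ and $q_2$ is close to $6$.

\subsection{Main results}
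The first theorem gives the optimal range for existence and for multiplicity.

\begin{theorem}\label{thmA}
Assume \eqref{H} and let $a>0$. There are numbers $0<\mu_a^-<\mu_a^\sharp<\infty$ with the following properties.
\begin{enumerate}
\item Problem \eqref{P} has at least two radial solutions if $0<\mu<\mu_a^\sharp$, at least one if $\mu=\mu_a^\sharp$, and none if $\mu>\mu_a^\sharp$. All radial solutions are decreasing and have $\lambda<0$.
\item Exactly one radial solution lies in $\cP^-_{a,\mu}$ if $\mu<\mu_a^-$, and none does if $\mu\ge\mu_a^-$. If $\mu>\mu_a^-$, all radial solutions lie in $\cP^+_{a,\mu}$.
\item For all sufficiently small $\mu>0$ there are exactly two radial solutions.
\end{enumerate}
\end{theorem}

The second theorem is the optimal form of Theorem~\ref{thmLLWW}.

\begin{theorem}\label{thmB}
Assume \eqref{H} and let $a>0$. There is a number $\mu_a^+$ such that
\[
\mu_a^*<\mu_a^-<\mu_a^+<\mu_a^\sharp
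\]
and
\begin{enumerate}
\item $m^+_{rad}(a,\mu)$ is attained if and only if $\mu\le\mu_a^+$;
\item $m^-_{rad}(a,\mu)$ is attained if and only if $\mu<\mu_a^-$.
\end{enumerate}
In these ranges $m^\pm_{rad}(a,\mu)=m^\pm(a,\mu)$, and a solution of \eqref{P} is a minimizer.
\end{theorem}

Both theorems rest on a classification of the pairs $(u,\omega)$, $\omega\in\R$, that solve
\begin{equation}\label{Q}
-\Delta_pu+\omega u^{p-1}=u^{q_1-1}+u^{q_2-1},\qquad u>0,\qquad u\in W^{1,p}_{rad}(\R^N).
\end{equation}

\begin{theorem}\label{thmC}
Assume \eqref{H}. For each $\xi>0$, problem \eqref{Q} has exactly one solution $(u_\xi,\omega(\xi))$ with $u_\xi(0)=\xi$, and there are no other solutions. The functions $\omega(\xi)$, $M(u_\xi)$ and $A_i(u_\xi)$ are positive and of class $C^1$.
\end{theorem}

\begin{remark}
The proof shows that \eqref{P} has a radial solution exactly when
\[
a^p\le\mu^{-\frac{\beta_2-p}{q_2-q_1}}\max_{\xi>0}\|u_\xi\|_p^p .
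\]
This is the optimal total mass. By Theorem~\ref{thmB}, the ranges in Theorem~\ref{thmLLWW} end at or before $\mu_a^\pm$. Hence Theorem~\ref{thmA} strictly enlarges the ranges for one solution and for two solutions, for every choice of exponents. The restriction on $q_1$ in the critical case and the assumption $p<N$ are removed. For $p=2$ all positive solutions are radial up to translation \cite{GNN}, so the theorems then concern all positive solutions.
\end{remark}

\subsection{Further remarks}
The first difficulty is that minimization on $\cP^\pm_{a,\mu}$ cannot reach the threshold, as Theorem~\ref{thmB} shows. A connected branch of solutions is not enough either, since further components could carry larger masses and leave gaps in the set of admissible masses. We therefore describe all radial solutions.

The second difficulty is that, by \cite{DPG}, the frequency cannot serve as a parameter. We fix the height $u(0)$ and shoot in $\omega$. The new point is that $\partial_\omega\log u$ and $\frac{d}{d\xi}\log u_\xi$ are \emph{convex functions of} $\theta=-ru'/u$. Convexity of the first gives Theorem~\ref{thmC}, and convexity of the second controls the norms along the curve. The shooting scheme, the function $\theta$ and the test functions $ru'+cu$ are classical in uniqueness proofs; see \cite{Coffman,Kwong}. The monotonicity of $\theta$ is deduced from the Pohozaev function as in \cite[Section~2]{SZ}, where $p=2$. Counting sign changes of combinations of powers is also a known device; compare \cite[Section~8]{SZ}.

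The third difficulty is the loss of compactness at $q_2=p^*$. We show that each $u_\xi$ optimizes a product of two Gagliardo--Nirenberg quotients, a property that passes to the limit $q_2\uparrow p^*$ at fixed height. No bubble estimate is needed. The use of a one-parameter family of such quotients follows an idea of Killip, Oh, Pocovnicu and Visan \cite[Section~3]{KOPV} for the cubic-quintic equation.

We do not prove that there are exactly two radial solutions for every $\mu<\mu_a^\sharp$, or exactly one at $\mu_a^\sharp$.

\subsection{Organization of the paper and notations}
Section~\ref{sec2} sets up the shooting problem. Sections~\ref{sec3}, \ref{sec4} and \ref{sec5} prove Theorems~\ref{thmC}, \ref{thmA} and \ref{thmB}, in this order. The appendix treats the radial equation near $r=0$ and $r=\infty$. We write
\[
g(t)=t^{k_1}+t^{k_2},\qquad G(t)=g(t)-\omega,\qquad W(t)=tg'(t).
\]
Sums run over $i=1,2$.

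\section{Preliminaries}\label{sec2}

Let $c=\mu^{1/(q_2-q_1)}$. The map $u\mapsto cu(c^{k_2/p}\,\cdot)$, with $\lambda=-c^{k_2}\omega$, preserves $T$. It is a bijection from the solutions of \eqref{Q} satisfying
\begin{equation}\label{scale}
M(u)=a^p\mu^{\frac{\beta_2-p}{q_2-q_1}}
\end{equation}
onto the radial solutions of \eqref{P}.

We use three standard facts. Weak solutions are locally bounded (\cite{Serrin}; for $q_2=p^*$ see the proof of \cite[Lemma~2.1]{LLWW}). They are therefore of class $C^1$ \cite{Tolksdorf}. Nontrivial nonnegative solutions are positive \cite{Vazquez}. Thus a solution of \eqref{Q} satisfies
\begin{equation}\label{ivp}
r^{N-1}|u'|^{p-2}u'=-\int_0^rs^{N-1}u^{p-1}G(u)\,ds,\qquad u(0)=\xi>0.
\end{equation}
Along positive solutions of \eqref{ivp}, the function
\[
E=(p-1)|u'|^p+u^p\Big(\sum\frac p{q_i}u^{k_i}-\omega\Big)
\]
is nonincreasing, because $E'=-\frac{p(N-1)}r|u'|^p$.

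Let $\omega<g(\xi)$. By Lemma~\ref{lemA1}, \eqref{ivp} has a unique solution on a maximal interval $(0,R)$ where $u>0>u'$. On this interval put
\[
\zeta=-u'/u,\qquad z=\zeta^{p-1},\qquad\theta=r\zeta,\qquad w=(p-1)r^{N-1}u^p\zeta^{p-2}.
\]
Then
\begin{align}
z'&=(p-1)z^{p'}-\tfrac{N-1}{r}z+G(u),\label{zeq}\\
r(\theta^{p-1})'&=r^pG(u)+(p-1)\theta^p-(N-p)\theta^{p-1}.\label{theq}
\end{align}
The functions
\[
Y=w\theta'=r^{N-p+1}u^p(\theta^{p-1})',\qquad P=Y-\sum\frac{k_i}{q_i}r^Nu^{q_i}
\]
vanish at $r=0$. Differentiating them with the help of \eqref{theq} gives
\begin{equation}\label{YP}
Y'=r^{N-1}u^p(pG-\theta W),\qquad P'=p\,r^{N-1}u^p\Big(\sum(1-\gamma_i)u^{k_i}-\omega\Big).
\end{equation}
Since $k_2/q_2>k_1/q_1$, we also have
\begin{equation}\label{thlow}
r(\theta^{p-1})'>\frac{k_1}{q_1}r^pg(u)\qquad\text{wherever }P>0.
\end{equation}

\begin{lemma}\label{lem21}
For $\xi>0$, the interval $(-\infty,g(\xi))$ is the disjoint union of
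\begin{align*}
\cN_\xi&=\{\omega\mid R<\infty,\ u\to0\text{ and }z\to\infty\text{ as }r\to R\},\\
\cO_\xi&=\{\omega\mid E<0\text{ somewhere in }[0,R)\},\\
\cG_\xi&=\{\omega\mid R=\infty,\ u\to0\text{ as }r\to\infty\}.
\end{align*}
The sets $\cN_\xi$ and $\cO_\xi$ are open, $\cN_\xi$ contains $(-\infty,0]$, and $\cO_\xi$ contains all $\omega$ close to $g(\xi)$.
\end{lemma}

\begin{proof}
The sets are disjoint because $E$ is nonincreasing. Suppose that $R<\infty$. Then $u$ and $u'$ have limits at $R$, and one of these is zero. They are not both zero. Otherwise, for $r$ near $R$ we would have the incompatible bounds
\[
u(r)\le(R-r)\sup_{[r,R]}|u'|,\qquad \sup_{[r,R]}|u'|^{p-1}\le C(R-r)u(r)^{p-1}.
\]
So $u(R)=0$ gives $\omega\in\cN_\xi$. If $u'(R)=0$, then $G(u(R))\le0$ by \eqref{ivp}, so $E(R)<0$ and $\omega\in\cO_\xi$.

Suppose that $R=\infty$ and $E\ge0$. Then $u$ and $E$ converge, so $u'\to0$. If $u(\infty)>0$, then \eqref{ivp} forces $G(u(\infty))=0$, and $E(\infty)<0$, a contradiction. Hence $\omega\in\cG_\xi$.

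The set $\cO_\xi$ is open by continuous dependence, and $E(0)<0$ for $\omega$ near $g(\xi)$. The set $\cN_\xi$ is open because, by \eqref{zeq}, $z$ blows up in finite time once it is large enough at a point away from the origin.

Finally let $\omega\le0$. Then $E>0$, so it suffices to exclude $R=\infty$. In that case $P$ is positive and increasing, and $\theta$ is increasing. If $(p-1)\theta>N-p$ at some point, \eqref{theq} makes $\theta$ blow up in finite time. So $p<N$ and $\theta$ has a finite limit $\theta_\infty>0$. Choose $r_n\to\infty$ along which $r(\theta^{p-1})'\to0$. By \eqref{thlow}, $r_n^pg(u(r_n))\to0$. Then \eqref{theq} gives $\omega=0$ and $\theta_\infty=\frac{N-p}{p-1}>\frac{N-p}p$. Hence $r^{N-p}u^p\to0$ and $Y(r_n)\to0$. This contradicts $Y(r_n)>P(r_n)\ge P(1)>0$.
\end{proof}

\begin{lemma}\label{lem22}
The solutions of \eqref{Q} are exactly the solutions of \eqref{ivp} with $\omega\in\cG_\xi$. For each of them $\omega>0$, and $P>0$ and $\theta'>0$ on $(0,\infty)$. Moreover, $\zeta$ and $\theta'$ tend to $\zeta_\infty=(\frac{\omega}{p-1})^{1/p}$ as $r\to\infty$, and
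\begin{equation}\label{poh}
\omega M=\sum(1-\gamma_i)A_i,\qquad K=\sum\gamma_iA_i,\qquad\int_{\R^N}\theta u^q=\frac Nq\int_{\R^N}u^q\quad(q>0).
\end{equation}
\end{lemma}

\begin{proof}
If $u$ solves \eqref{Q}, then $E\to0$ along a sequence, so $E\ge0$. From $E(0)\ge0$ we get $\omega<g(\xi)$, and then $\omega\in\cG_\xi$ by Lemma~\ref{lem21}.

Conversely, let $\omega\in\cG_\xi$. Then $\omega>0$. Put $z_\infty=\zeta_\infty^{p-1}$ and fix $\varepsilon>0$. By \eqref{zeq}, there is $c>0$ such that, when $r$ is large and $u$ is small,
\begin{equation}\label{escape}
z'\ge cz^{p'}\ \text{ if }z\ge z_\infty+\varepsilon,\qquad z'\le-c\ \text{ if }z\le z_\infty-\varepsilon.
\end{equation}
Either case would give $R<\infty$. So $z\to z_\infty$. Hence $u,u',Y,P$ decay exponentially, and $u$ solves \eqref{Q}.

The last factor of $P'$ in \eqref{YP} is strictly decreasing, and $P(0)=P(\infty)=0$. Therefore $P>0$, and $\theta'>0$ by \eqref{thlow}. L'H\^opital's rule gives $Y/(r^{N-1}u^p)\to\omega/\zeta_\infty$, that is, $\theta'\to\zeta_\infty$. The identities \eqref{poh} follow by integrating $P'$, testing \eqref{Q} with $u$, and integrating $(r^Nu^q)'$.
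\end{proof}

\section{The structure of the set of radial solutions}\label{sec3}

\subsection{Convexity for the linearized equation}
Fix a solution $(u,\omega)$ of \eqref{Q}, with $u(0)=\xi$. Put $d\nu=r^{N-1}u^p\,dr$ and
\[
\cL h=-\frac{(wh')'}{r^{N-1}u^p}-W(u)h.
\]
By \eqref{YP},
\begin{equation}\label{L1}
\cL1=-W(u),\qquad\cL\theta=-pG(u).
\end{equation}
Let $\cH$ be the space of the functions $h=c_1\partial_\xi\log u+c\,\partial_\omega\log u$, where the derivatives are those of the solution of \eqref{ivp}. The corresponding variation of $z$ is $-(p-1)\zeta^{p-2}h'$. Differentiating \eqref{zeq} therefore gives $\cL h=-c$.

By Lemmas~\ref{lem22} and \ref{lemA1}, $\theta\in[0,\infty)$ can be used as the independent variable. A dot denotes $d/d\theta$. The function $u$ and the elements of $\cH$ are smooth in $\theta$ up to $\theta=0$, and $\dot u<0$ on $[0,\infty)$. Since $w\varphi'=Y\dot\varphi$, Green's formula for $\cL$ with respect to $d\nu$ has no boundary term at the origin for functions that are smooth in $\theta$. Also,
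\begin{equation}\label{Lth}
\cL\varphi=-\Lambda\ddot\varphi-(pG-\theta W)\dot\varphi-W\varphi,\qquad\Lambda=(p-1)\zeta^{p-2}(\theta')^2 .
\end{equation}
Here $\Lambda>0$ for $\theta>0$, and $\Lambda(0)=0<\dot\Lambda(0)$ by Lemma~\ref{lemA1}.

Take $h\in\cH$ with $\cL h=-c$, and a point $\theta_0\ge0$, at which $r=r_0$ and $u=u_0$. Let $\rho+\sigma\theta$ be the tangent line of $h$ at $\theta_0$, and put $\varphi=h-\rho-\sigma\theta$. By \eqref{L1},
\begin{equation}\label{D}
\begin{gathered}
\cL\varphi=D(u),\qquad D(t)=d_1t^{k_1}+d_2t^{k_2}-d_0,\\
d_i=p\sigma+k_i\rho\quad(i=1,2),\qquad d_0=c+p\omega\sigma.
\end{gathered}
\end{equation}
Evaluating \eqref{Lth} and its derivative at $\theta_0$, where $\varphi=\dot\varphi=0$, we obtain two sign rules. In both, ``same sign'' includes vanishing together.
\begin{enumerate}
\item[(S1)] If $\theta_0=0$, then $D(\xi)=0$, and $D'(\xi)$ has the same sign as $\ddot h(0)$.
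\item[(S2)] If $\theta_0>0$ and $\ddot h(\theta_0)=0$, then $D(u_0)=0$, and $D'(u_0)$ has the same sign as $\dddot h(\theta_0)$.
\end{enumerate}

The next lemma is the key step.

\begin{lemma}\label{lem31}
Suppose that $\theta_0>0$, $\ddot h>0$ on $(0,\theta_0)$ and $\ddot h(\theta_0)=0$. Then $d_0<0$ and $\dddot h(\theta_0)<0$.
\end{lemma}

\begin{proof}
The function $\varphi$ is positive and strictly decreasing on $[0,r_0)$, and $\varphi(r_0)=\varphi'(r_0)=0$. So for every affine function $\ell$ of $\theta$,
\begin{equation}\label{green}
\int_0^{r_0}D(u)\,\ell\,d\nu=\int_0^{r_0}\varphi\,\cL\ell\,d\nu .
\end{equation}
Put $\tilde D(t)=t^{-k_2}D(t)$. Since $\dddot h(\theta_0)\le0$, (S2) gives $\tilde D(u_0)=0$ and $\tilde D'(u_0)\le0$. Moreover,
\begin{equation}\label{Dt}
t^{k_2+1}\tilde D'(t)=k_2d_0-(k_2-k_1)d_1t^{k_1}.
\end{equation}

We claim that $d_1<0$. If not, \eqref{Dt} gives $\tilde D'\le0$ on $[u_0,\infty)$, so $\tilde D(u(r))$ is nondecreasing on $[0,r_0]$. Take $\ell=N/q_2-\theta$. Then $q_2u^{k_2}\ell\,d\nu=d(r^Nu^{q_2})$, and the left side of \eqref{green} equals
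\[
-\frac1{q_2}\int_0^{r_0}r^Nu^{q_2}\,\frac{d}{dr}\tilde D(u)\,dr\le0.
\]
On the other hand,
\[
\cL\ell=pG-\frac N{q_2}W\ge pG-\sum\frac{Nk_i}{q_i}u^{k_i}=\frac{P'}{r^{N-1}u^p}.
\]
So the right side of \eqref{green} is at least $\int_0^{r_0}\varphi P'\,dr=-\int_0^{r_0}\varphi'P\,dr>0$. This contradiction proves the claim.

Now \eqref{Dt} at $t=u_0$ gives $d_0<0$. Suppose that $\dddot h(\theta_0)=0$. Then $\tilde D'(u_0)=0$, so $\tilde D'>0$ on $(u_0,\infty)$ by \eqref{Dt}. Hence $D(u)>0$ on $[0,r_0)$. This contradicts \eqref{green} with $\ell=1$, whose right side is negative.
\end{proof}

\begin{lemma}\label{lem32}
Let $\psi=\partial_\omega\log u$.
\begin{enumerate}
\item[$(a)$] $\dot\psi>0$ and $\ddot\psi>0$ on $[0,\infty)$.
\item[$(b)$] If $h\in\cH$ and $h(0)>0$, then $\ddot h/\ddot\psi$ is strictly decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Here $c=1$ and $\psi(0)=0$. At $\theta_0=0$ we thus have $D=p\dot\psi(0)G-1$. By (S1), $\dot\psi(0)=1/(pG(\xi))>0$ and $\ddot\psi(0)>0$. At a first zero $\theta_0$ of $\ddot\psi$ we would have $\sigma=\dot\psi(\theta_0)>0$, hence $d_0=1+p\omega\sigma>0$. This contradicts Lemma~\ref{lem31}.

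$(b)$ Put $Q=\ddot h/\ddot\psi$. Apply \eqref{D} to $\tilde h=h-Q(0)\psi$ at $\theta_0=0$. By (S1), $D(\xi)=D'(\xi)=0$. Since $d_2-d_1=(k_2-k_1)h(0)>0$, it follows that $d_1<0<d_2$ and
\[
\xi^2D''(\xi)=k_2(k_2-k_1)d_2\xi^{k_2}>0.
\]
The third derivative of $\tilde h$ at $0$ is $\dot Q(0)\ddot\psi(0)$. Comparing the coefficients of $\theta^2$ in $\cL\varphi=D(u)$ gives
\[
-\Big(\dot\Lambda(0)+\frac p2G(\xi)\Big)\dot Q(0)\ddot\psi(0)=\frac12D''(\xi)\dot u(0)^2.
\]
So $\dot Q(0)<0$. Suppose that $\dot Q$ has a first zero $\theta_0$. The second derivative of $h-Q(\theta_0)\psi$ is $(Q-Q(\theta_0))\ddot\psi$. It is positive on $(0,\theta_0)$ and vanishes at $\theta_0$ together with its derivative. This contradicts Lemma~\ref{lem31}.
\end{proof}

\subsection{The curve of solutions}
We can now classify the solutions of \eqref{Q}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{lem21} and connectedness, $\cG_\xi$ is nonempty and compact. Let $\omega\in\cG_\xi$, and let $Z$ and $\cD$ be as in Lemma~\ref{lemA2}. By Lemma~\ref{lem32}$(a)$,
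\[
\partial_\omega z=-(p-1)\zeta^{p-2}\psi'<0\qquad\text{for all }r>0.
\]
On the other hand, $\partial_\omega Z\to dz_\infty/d\omega>0$ as $r\to\infty$. Lemma~\ref{lemA2}$(b)$ therefore excludes $\partial_\omega\cD\ge0$. So $\partial_\omega\cD<0$ and $\partial_\omega z\to-\infty$. Since $\theta'\to\zeta_\infty$, we get
\begin{equation}\label{psiinf}
\dot\psi\to+\infty\qquad\text{as }\theta\to\infty.
\end{equation}

By Lemma~\ref{lemA2}$(a)$, the points just left of $\omega$ lie in $\cN_\xi$, and those just right of $\omega$ lie in $\cO_\xi$. Thus $\cG_\xi$ is finite. The interval between two consecutive points of $\cG_\xi$ would be covered by the disjoint open sets $\cN_\xi$ and $\cO_\xi$, and would meet both. So $\cG_\xi$ is a single point $\omega(\xi)$. By Lemma~\ref{lem22}, this gives all solutions of \eqref{Q}.

The implicit function theorem for $\cD=0$ shows that $\omega(\xi)$ is $C^1$. Along the curve, $z=Z$ for large $r$. Hence, locally uniformly in $\xi$, $u_\xi$ decays exponentially and $|\frac d{d\xi}\log u_\xi|\le C(1+r)$. So $M(u_\xi)$ and $A_i(u_\xi)$ are $C^1$ and may be differentiated under the integral sign.
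\end{proof}

\begin{proposition}\label{pro33}
Let $h=\frac d{d\xi}\log u_\xi$. Then $\cL h=-\omega'(\xi)$, and
\[
\ddot h>0\ \text{ on }[0,\infty),\qquad\lim_{\theta\to\infty}\dot h=-\frac{\omega'}{p\omega},\qquad\int_{\R^N}h\,u_\xi^{q_2}>0 .
\]
\end{proposition}

\begin{proof}
We have $h\in\cH$ with $c=\omega'$ and $h(0)=1/\xi$. By Lemma~\ref{lemA2},
\[
h'=-\frac{d\zeta}{d\xi}\to-\frac{d\zeta_\infty}{d\xi}=-\frac{\omega'}{p\omega}\zeta_\infty\qquad\text{as }r\to\infty,
\]
which gives the limit of $\dot h$. The ratio $\ddot h/\ddot\psi$ is strictly decreasing. By \eqref{psiinf} and l'H\^opital's rule, its limit is $\lim\dot h/\dot\psi=0$. Hence $\ddot h>0$.

Let $\ell=\rho+\sigma\theta$ be the tangent line of $h$ at $\theta_0=0$. Since $\sigma<\lim\dot h$, we have $d_0<0$ in \eqref{D}. By (S1),
\[
0<\xi D'(\xi)-k_1D(\xi)=(k_2-k_1)d_2\xi^{k_2}+k_1d_0.
\]
So $\ell(p/k_2)=d_2/k_2>0$. Also $\ell(0)>0$, and $N/q_2=\gamma_2p/k_2$ lies in $(0,p/k_2]$. Thus $\ell(N/q_2)>0$. By convexity and \eqref{poh},
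\[
\int hu_\xi^{q_2}\ge\int\ell u_\xi^{q_2}=\ell(N/q_2)A_2>0.\qedhere
\]
\end{proof}

\section{The existence and multiplicity theory for all $\mu>0$}\label{sec4}

In this section $M$, $A_i$, $K$ and $T$ are evaluated at $u_\xi$ and regarded as functions of $\xi$.

\begin{lemma}\label{lem41}
\begin{enumerate}
\item[$(a)$] $A_2'>0$ and $T'>0$ on $(0,\infty)$.
\item[$(b)$] $M'<0$ wherever $T\ge\tau_0$.
\item[$(c)$] There is $\xi_1>0$ such that $M'>0$ on $(0,\xi_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u_\xi$, let $h$ be as in Proposition~\ref{pro33}, and put
\[
\bar h_0=\frac1M\int hu^p=\frac{M'}{pM},\qquad\bar h_i=\frac1{A_i}\int hu^{q_i}=\frac{A_i'}{q_iA_i}.
\]
We know that $\bar h_2>0$. Test $\cL h=-\omega'$ with $1$ and with $N/p-\theta$. By \eqref{L1}, \eqref{poh} and exponential decay,
\[
\omega'M=\sum k_iA_i\bar h_i,\qquad p\omega M\bar h_0=(p-\beta_1)A_1\bar h_1-(\beta_2-p)A_2\bar h_2 .
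\]
Consequently,
\begin{equation}\label{imp1}
\bar h_0\ge0\ \Longrightarrow\ \bar h_1>0\ \Longrightarrow\ \omega'>0.
\end{equation}
Two strictly decreasing functions of $r$ have positive covariance (Chebyshev's inequality). With Proposition~\ref{pro33}, this gives
\begin{equation}\label{imp2}
\omega'\ge0\ \Longrightarrow\ h\text{ is strictly decreasing}\ \Longrightarrow\ \bar h_0<\bar h_1<\bar h_2 .
\end{equation}
Since $\omega M=\sum(1-\gamma_i)A_i$, the second identity above can also be written as
\begin{equation}\label{id3}
\bar h_0\sum k_i\gamma_iA_i=(p-\beta_1)A_1(\bar h_1-\bar h_0)-(\beta_2-p)A_2(\bar h_2-\bar h_0).
\end{equation}

$(a)$ We have $A_2'>0$ because $\bar h_2>0$. By \eqref{poh}, $T'$ has the sign of $q_2\bar h_2-q_1\bar h_1$. This is clearly positive if $\bar h_1\le0$. If $\bar h_1>0$, it is positive by \eqref{imp1} and \eqref{imp2}.

$(b)$ Suppose that $\bar h_0\ge0$. By \eqref{imp1} and \eqref{imp2}, $b=(\bar h_1-\bar h_0)/\gamma_1>0$. The function
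\[
\chi=h-\bar h_0-b\,(N/p-\theta)
\]
is strictly convex in $\theta$, and $\int\chi u^p=\int\chi u^{q_1}=0$ by \eqref{poh}. So $\chi$ changes sign. It does so more than once, since otherwise $\int\chi u^p(u^{k_1}-t)\ne0$ for a suitable $t$. Its sign pattern is therefore $(+,-,+)$.

Now $u^{k_2}$ is a strictly convex function of $u^{k_1}$. Subtracting the secant through the two zeros of $\chi$, we get a function $u^{k_2}-c_1u^{k_1}-c_0$ with the same sign as $\chi$. Hence $\int\chi u^{q_2}>0$, that is, $\bar h_2-\bar h_0>b\gamma_2$. Then \eqref{id3} yields
\[
0<(p-\beta_1)\gamma_1A_1-(\beta_2-p)\gamma_2A_2=(\beta_2-\beta_1)(\tau_0-T)K .
\]
So $M'\ge0$ implies $T<\tau_0$.

$(c)$ Choose $\xi_1$ such that $\Gamma(t)=(p-\beta_1)t^{k_1}-(\beta_2-p)t^{k_2}$ is strictly increasing on $(0,\xi_1]$. The right side of \eqref{id3} equals $\int\Gamma(u)(h-\bar h_0)u^p$. If $\xi\le\xi_1$ and $\omega'\ge0$, this is positive by \eqref{imp2} and Chebyshev's inequality. In that case $M'>0$, and $\omega'>0$ by \eqref{imp1}. In particular, $\omega'$ has no zero in $(0,\xi_1]$. Since $0<\omega(\xi)<g(\xi)\to0$ as $\xi\to0$, its sign there is positive. Hence $M'>0$ on $(0,\xi_1]$.
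\end{proof}

\begin{lemma}\label{lem42}
With $C_0=q_1(p/k_1)^p$,
\begin{equation}\label{univ}
r^pg(u_\xi(r))\le C_0\qquad\text{for all }r,\xi>0.
\end{equation}
Moreover, $M\to0$ and $T\to0$ as $\xi\to0$, while $M\to0$ and $T\to1$ as $\xi\to\infty$.
\end{lemma}

\begin{proof}
The function $X=r^pg(u_\xi)$ satisfies $rX'\le(p-k_1\theta)X$. By \eqref{thlow}, $X'\le\frac{pq_1}{k_1}(\theta^{p-1})'$. So $X\le C_0$ as long as $\theta\le p/k_1$, and afterwards $X$ decreases. This proves \eqref{univ}.

It follows that $u_\xi\le\min_i(C_0r^{-p})^{1/k_i}$. This bound lies in $L^p(\R^N)$, because $p^2/k_2<N<p^2/k_1$. So $M\to0$ whenever $u_\xi(r)\to0$ for each $r>0$. That is clear as $\xi\to0$.

Suppose that $u_\xi(r_0)\ge\varepsilon>0$ for some $r_0>0$, along a sequence $\xi\to\infty$. By \eqref{ivp}, $|u_\xi'|^{p-1}\le\frac{2r}{N}\xi^{q_2-1}$ for $\xi\ge1$. So $u_\xi(r_\xi)\ge\xi/2$ at $r_\xi=\delta\xi^{-k_2/p}$, for a fixed small $\delta>0$. Thus $r^pu_\xi^{k_2}$ is bounded below at $r_\xi$ and at $r_0$, uniformly in $\xi$. Its logarithm is concave in $\log r$, since $\theta$ increases. It is therefore bounded below on all of $[r_\xi,r_0]$. By \eqref{thlow},
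\[
\theta(r_0/2)^{p-1}\ge c\log\frac{r_0}{2r_\xi}\to\infty.
\]
Then $u_\xi(r_0)\le2^{-\theta(r_0/2)}u_\xi(r_0/2)\to0$ by \eqref{univ}, a contradiction. So $M\to0$ as $\xi\to\infty$.

Since $A_2\le\xi^{k_2-k_1}A_1$, we have $T\to0$ as $\xi\to0$. For $\xi\ge1$, $K\ge\gamma_2A_2$ is bounded below by Lemma~\ref{lem41}$(a)$. The Gagliardo--Nirenberg inequality now gives
\[
1-T=\gamma_1A_1/K\le CM^{(q_1-\beta_1)/p}K^{\beta_1/p-1}\to0\qquad\text{as }\xi\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $\mu_a(\xi)=(M(u_\xi)/a^p)^{\frac{q_2-q_1}{\beta_2-p}}$. By \eqref{scale} and Theorem~\ref{thmC}, the radial solutions of \eqref{P} correspond bijectively to the roots of $\mu_a(\xi)=\mu$. They are decreasing and have $\lambda<0$ by Lemma~\ref{lem22}.

The function $\mu_a$ is positive and continuous, and it tends to $0$ at both ends of $(0,\infty)$. So (1) holds with $\mu_a^\sharp=\max\mu_a$.

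By Lemmas~\ref{lem41} and \ref{lem42}, there is a unique $\xi_0$ with $T(u_{\xi_0})=\tau_0$. Roots $\xi<\xi_0$ give solutions in $\cP^+_{a,\mu}$, and roots $\xi>\xi_0$ give solutions in $\cP^-_{a,\mu}$. Moreover, $\mu_a'<0$ on $[\xi_0,\infty)$. So (2) holds with $\mu_a^-=\mu_a(\xi_0)$, and $\mu_a^-<\mu_a^\sharp$.

Finally, if $\mu<\min_{[\xi_1,\xi_0]}\mu_a$, there is one root in $(0,\xi_1)$, one in $(\xi_0,\infty)$, and no other. This proves (3).
\end{proof}

\section{The minimization theory on the Pohozaev manifold}\label{sec5}

\subsection{A family of sharp inequalities}
For $\tau\in(0,1)$ and $v\in W^{1,p}(\R^N)\setminus\{0\}$ put
\[
J_\tau(v)=I_1(v)^{1-\tau}I_2(v)^\tau,\qquad I_i(v)=\frac{\|v\|_{q_i}^{1/\gamma_i}}{\|\nabla v\|_p\,\|v\|_p^{1/\gamma_i-1}} .
\]
By the Gagliardo--Nirenberg and Sobolev inequalities, $J_\tau$ is bounded. It is invariant under $v\mapsto cv(s\,\cdot)$. A nonnegative maximizer satisfies, for some $\omega\in\R$,
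\begin{equation}\label{EL}
-\Delta_pv+\omega v^{p-1}=\frac{(1-\tau)K(v)}{\gamma_1A_1(v)}v^{q_1-1}+\frac{\tau K(v)}{\gamma_2A_2(v)}v^{q_2-1}.
\end{equation}

\begin{proposition}\label{pro51}
For every $\xi>0$, $u_\xi$ maximizes $J_\tau$ with $\tau=T(u_\xi)$.
\end{proposition}

\begin{proof}
First let $\gamma_2<1$. By Schwarz symmetrization and scaling, there is a maximizing sequence of nonnegative radial functions with $M=K=1$. The embeddings $W^{1,p}_{rad}\subset L^{q_i}$ are compact, so a weak limit $v$ is a maximizer. Under $v\mapsto cv(s\,\cdot)$, the ratio $A_i/K$ is multiplied by $c^{k_i}s^{-p}$. We can therefore make both coefficients on the right of \eqref{EL} equal to $1$. Then $v$ solves \eqref{Q} and $T(v)=\tau$. By Theorem~\ref{thmC} and Lemma~\ref{lem41}$(a)$, $v=u_\xi$.

Now let $q_2=p^*$. Take exponents $q_{2,n}\uparrow p^*$, and let $(u_n,\omega_n)$ be the corresponding solutions with the same height $\xi$. The $\omega_n$ are bounded, and $u_n\le\min\{\xi,(C_0r^{-p})^{1/k_1}\}$ by \eqref{univ}. By \eqref{ivp}, a subsequence converges in $C^1_{loc}$ to a nonnegative solution $u$ of the limiting equation with $u(0)=\xi$. The quantities $M$, $A_1$, $A_2$ converge by dominated convergence. By \eqref{poh}, $K(u_n)$ is bounded, so $u$ solves \eqref{Q}. Hence $u=u_\xi$, and $K(u_n)\to K(u_\xi)$ by \eqref{poh} again. For each fixed test function, the inequality satisfied by $u_n$ passes to the limit.
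\end{proof}

Fix $a>0$. By Section~\ref{sec4}, for each $\tau\in(0,1)$ there is exactly one pair $(U_\tau,\hat\mu(\tau))$ such that $U_\tau$ is a radial solution of \eqref{P} with $\mu=\hat\mu(\tau)$ and $T(U_\tau)=\tau$. The functions $\hat\mu$ and $\hat K(\tau)=K(U_\tau)$ are $C^1$, and
\[
\hat\mu(0+)=\hat\mu(1-)=0,\quad\hat\mu'<0\text{ on }[\tau_0,1),\quad\hat\mu(\tau_0)=\mu_a^-,\quad\max\hat\mu=\mu_a^\sharp .
\]
By Proposition~\ref{pro51}, $U_\tau$ and its dilations maximize $J_\tau$.

The affine function
\[
e(\tau)=\frac1p-\frac{1-\tau}{\beta_1}-\frac\tau{\beta_2}
\]
is increasing and vanishes at $\tau_*=\beta_2\tau_0/p\in(\tau_0,1)$. Let $v\in\cP_{a,\mu}$ and $t=T(v)$. Then $\mu\gamma_1A_1=(1-t)K$ and $\gamma_2A_2=tK$. Hence $\Psi_\mu(v)=e(t)K(v)$ and
\begin{equation}\label{logJ}
\log J_\tau(v)=\frac{1-\tau}{\beta_1}\log\frac{1-t}{\mu}+\frac\tau{\beta_2}\log t-e(\tau)\log K(v)+C(a,\tau).
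\end{equation}
For $\tau\ne\tau_*$ define
\[
n(\tau)=\frac{1-\tau}{\beta_1e(\tau)},\qquad\cE_\mu(\tau)=e(\tau)\hat K(\tau)\Big(\frac{\hat\mu(\tau)}\mu\Big)^{n(\tau)}.
\]
Note that $n'=-e(1)/(\beta_1e^2)<0$, and that $\cE_\mu(\tau)=\Psi_\mu(U_\tau)$ when $\hat\mu(\tau)=\mu$. Finally, let $\Theta(t)=(1-t)t^{\tau_0/(1-\tau_0)}$. This function strictly increases on $(0,\tau_0]$ and strictly decreases on $[\tau_0,1)$.

\begin{lemma}\label{lem52}
Let $v\in\cP_{a,\mu}$ and $t=T(v)$.
\begin{enumerate}
\item[$(a)$] $\Theta(t)/\mu=C_aJ_{\tau_*}(v)^{p/(1-\tau_0)}$ with a constant $C_a>0$. For each $\tilde t\in(0,1)$, the dilation of $v$ with $T=\tilde t$ lies in $\cP_{a,\tilde\mu}$, where $\tilde\mu=\mu\Theta(\tilde t)/\Theta(t)$.
\item[$(b)$] If $t\ne\tau_*$, then $\Psi_\mu(v)\ge\cE_\mu(t)$.
\item[$(c)$] $\cE_\mu'(\tau)$ has the same sign as $(\tau_*-\tau)(\hat\mu(\tau)-\mu)$.
\item[$(d)$] If $t,\tau\in(\tau_0,\tau_*)$, then $\Psi_\mu(v)\ge\cE_\mu(\tau)$.
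\item[$(e)$] If $t,\tau\in(0,\tau_0)$, $t\ne\tau$ and $v$ is a dilation of $U_\tau$, then $\Psi_\mu(v)<\cE_\mu(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Take $\tau=\tau_*$ in \eqref{logJ}, and use $\frac{1-\tau_*}{\beta_1}=\frac{1-\tau_0}p$ and $\frac{\tau_*}{\beta_2}=\frac{\tau_0}p$. Dilation by $s$ multiplies $T$ by $s^{\beta_2-p}$ and leaves $J_{\tau_*}$ unchanged. Any function with $M=a^p$ and $T<1$ lies in exactly one $\cP_{a,\tilde\mu}$. This gives the second assertion.

$(b)$ By \eqref{logJ}, the inequality $J_t(v)\le J_t(U_t)$ reads
\[
e(t)\log\frac{K(v)}{\hat K(t)}\ge e(t)n(t)\log\frac{\hat\mu(t)}\mu.
\]
This gives the claim for either sign of $e(t)$.

$(c)$ The function $s\mapsto\log J_\tau(U_s)$ is maximal at $s=\tau$. Differentiating \eqref{logJ} there gives $(\log|e\hat K|)'=-n\hat\mu'/\hat\mu$. Hence $\cE_\mu'=\cE_\mu n'\log(\hat\mu/\mu)$.

$(d)$, $(e)$ For $t,\tau<\tau_*$ put
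\[
F_\tau(t)=\frac{1-\tau}{\beta_1}\log(1-t)+\frac\tau{\beta_2}\log t+e(\tau)\log|e(t)|.
\]
By \eqref{logJ}, the inequality $J_\tau(v)\le J_\tau(U_\tau)$ reads
\[
F_\tau(t)-F_\tau(\tau)\le e(\tau)\log\frac{\Psi_\mu(v)}{\cE_\mu(\tau)},
\]
with equality for dilations of $U_\tau$. A computation gives
\[
F_\tau'(t)=\frac{(\beta_2-\beta_1)(t-\tau)(t-\tau_0)}{p\beta_1\beta_2\,t(1-t)\,|e(t)|}.
\]
So $F_\tau(t)\ge F_\tau(\tau)$ in case $(d)$, and $F_\tau(t)<F_\tau(\tau)$ in case $(e)$. Both claims follow, since $e(\tau)$, $\Psi_\mu(v)$ and $\cE_\mu(\tau)$ are negative.
\end{proof}

\begin{lemma}\label{lem53}
If $m^\pm_{rad}(a,\mu)$ is attained, then it is attained by some $U_s\in\cP^\pm_{a,\mu}$, with $\hat\mu(s)=\mu$.
\end{lemma}

\begin{proof}
Replacing a minimizer $v$ by $|v|$, we may assume that $v\ge0$. By the implicit function theorem, each radial $\tilde v$ near $v$ with $\|\tilde v\|_p=a$ has a dilation in $\cP^\pm_{a,\mu}$. Its parameter depends in a $C^1$ way on $K(\tilde v)$ and $A_i(\tilde v)$, and equals $1$ at $v$. The energy of this dilation is minimal at $\tilde v=v$. Its derivative there is $\Psi_\mu'(v)$, because $v\in\cP_{a,\mu}$. So $v$ is a critical point of $\Psi_\mu$ among radial functions of norm $a$, and hence a radial solution of \eqref{P}.
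\end{proof}

\subsection{Ground-state solutions}

\begin{proposition}\label{pro54}
Let $\mu_a^+=\sup\{\mu\mid m^+_{rad}(a,\mu)\text{ is attained}\}$. Then $\mu_a^-<\mu_a^+<\mu_a^\sharp$, and for each $\mu\le\mu_a^+$ some $U_\tau$ attains $m^+(a,\mu)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem52}$(c)$, $\cE_\mu$ decreases near $0$. So it has a minimum on $(0,s]$ for each $s\le\tau_0$. If the minimum occurs at $\tau<s$, then $\hat\mu(\tau)=\mu$, $U_\tau\in\cP^+_{a,\mu}$, and the minimum equals $\Psi_\mu(U_\tau)$.

\emph{Step 1.} For $\mu=\mu_a^-$ we have $\hat\mu>\mu$ just left of $\tau_0$. So $\cE_\mu(\tau)<\cE_\mu(\tau_0)$ for some $\tau<\tau_0$, and this persists for slightly larger $\mu$. For such $\mu$, some $U_\tau$ attains $m^+(a,\mu)$ by Lemma~\ref{lem52}$(b)$. Hence $\mu_a^+>\mu_a^-$. By Lemma~\ref{lem53}, $\mu_a^+\le\mu_a^\sharp$.

\emph{Step 2.} Suppose that $\mu_1>\mu_a^-$ and that $U_s$ attains $m^+_{rad}(a,\mu_1)$. We show that $\mu_1<\mu_a^\sharp$, and that some $U_\tau$ attains $m^+(a,\mu)$ for each $\mu<\mu_1$.

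Let $t\in(s,\tau_0)$. The quantity $\hat\mu(\tau)\Theta(t)/\Theta(\tau)$ exceeds $\mu_1$ at $\tau=s$ and is less than $\mu_1$ at $\tau=\tau_0$. By Lemma~\ref{lem52}$(a)$, there are $\tau\in(s,\tau_0)$ and a dilation $V$ of $U_\tau$ with
\begin{equation}\label{V}
V\in\cP^+_{a,\mu_1},\qquad T(V)=t .
\end{equation}

If $\mu_1=\mu_a^\sharp$, then $\cE_{\mu_1}$ is nonincreasing on $(0,\tau_0]$. Choose $t$ with $\hat\mu(t)\ne\mu_1$, so that $\tau\ne t$. Lemma~\ref{lem52}$(e)$ gives
\[
\Psi_{\mu_1}(V)<\cE_{\mu_1}(\tau)\le\cE_{\mu_1}(s)=\Psi_{\mu_1}(U_s),
\]
a contradiction. So $\mu_1<\mu_a^\sharp$.

Now let $\mu<\mu_1$, $v\in\cP^+_{a,\mu}$ and $t=T(v)$. If $t\le s$, then $\Psi_\mu(v)\ge\cE_\mu(t)$. If $t>s$, take $\tau$ and $V$ as in \eqref{V}. From $J_\tau(v)\le J_\tau(V)$ and \eqref{logJ},
\[
K(v)\le(\mu_1/\mu)^{n(\tau)}K(V)\le(\mu_1/\mu)^{n(s)}K(V).
\]
Multiplying by $e(t)<0$ and using the minimality of $U_s$, we get
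\[
\Psi_\mu(v)\ge(\mu_1/\mu)^{n(s)}\Psi_{\mu_1}(V)\ge\cE_\mu(s).
\]
Thus $m^+(a,\mu)\ge\min_{(0,s]}\cE_\mu$. Since $\cE_\mu'(s)>0$, the minimum occurs before $s$. So some $U_\tau$ attains $m^+(a,\mu)$.

\emph{Step 3.} By Lemma~\ref{lem53} and Step~2, the last assertion of the proposition holds for all $\mu<\mu_a^+$. Let $\mu_j\uparrow\mu_a^+$, with minimizers $U_{\tau_j}$. Along a subsequence, $\tau_j\to\tau\in(0,\tau_0)$ with $\hat\mu(\tau)=\mu_a^+$. By Lemma~\ref{lem52}$(a)$, each $v\in\cP^+_{a,\mu_a^+}$ has dilations $v_j\in\cP^+_{a,\mu_j}$ whose parameters tend to $1$. Letting $j\to\infty$ in $\Psi_{\mu_j}(v_j)\ge\Psi_{\mu_j}(U_{\tau_j})$ shows that $U_\tau$ attains $m^+(a,\mu_a^+)$. Step~2 then gives $\mu_a^+<\mu_a^\sharp$.
\end{proof}

\subsection{Mountain-pass solutions}

\begin{proposition}\label{pro55}
Let $\mu<\mu_a^-$, and let $s\in(\tau_0,1)$ satisfy $\hat\mu(s)=\mu$. Then $U_s$ attains $m^-(a,\mu)$.
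\end{proposition}

\begin{proof}
Let $v\in\cP^-_{a,\mu}$ and $t=T(v)>\tau_0$. Suppose first that $s<\tau_*$, so that $\Psi_\mu(U_s)<0$. If $t\ge\tau_*$, then $\Psi_\mu(v)\ge0$. If $t<\tau_*$, then $\Psi_\mu(v)\ge\cE_\mu(s)=\Psi_\mu(U_s)$ by Lemma~\ref{lem52}$(d)$.

Suppose next that $s\ge\tau_*$. By Lemma~\ref{lem52}$(a)$ and $J_{\tau_*}(v)\le J_{\tau_*}(U_{\tau_*})$,
\[
\Theta(t)\le\Theta(\tau_*)\,\hat\mu(s)/\hat\mu(\tau_*).
\]
So $t\ge\tau_*$, with strict inequality if $s>\tau_*$. If $s=\tau_*$, then $\Psi_\mu(v)\ge0=\Psi_\mu(U_s)$. If $s>\tau_*$, then $\cE_\mu$ is minimal on $(\tau_*,1)$ at $s$, by Lemma~\ref{lem52}$(c)$. Hence $\Psi_\mu(v)\ge\cE_\mu(t)\ge\Psi_\mu(U_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $\mu\ge\mu_a^-$, the infimum $m^-_{rad}(a,\mu)$ is not attained, by Lemma~\ref{lem53} and Theorem~\ref{thmA}(2). In view of Propositions~\ref{pro54} and \ref{pro55}, only $\mu_a^*<\mu_a^-$ is left.

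The function $U_{\tau_0}$ does not maximize $J_{\tau_*}$. Otherwise it would solve both \eqref{P} and \eqref{EL} with $\tau=\tau_*$. Distinct powers of $U_{\tau_0}$ are linearly independent, so this would give $T(U_{\tau_0})=\tau_*$, which is false. Hence $J_{\tau_*}(U_{\tau_*})>J_{\tau_*}(U_{\tau_0})$. By Lemma~\ref{lem52}$(a)$, the dilation of $U_{\tau_*}$ with $T=\tau_0$ lies in $\cP^0_{a,\mu}$ for some $\mu<\mu_a^-$.
\end{proof}

\appendix
\section{The radial equation at the origin and at infinity}

\begin{lemma}\label{lemA1}
Let $\omega<g(\xi)$. Then \eqref{ivp} has a unique solution near $r=0$, and it continues uniquely as long as $u>0>u'$. The functions $u$, $\theta$ and $\Lambda=(p-1)\zeta^{p-2}(\theta')^2$ are smooth in $(x,\xi,\omega)$, where $x=r^{p'}$, up to $x=0$. At $x=0$ we have $\theta=\Lambda=0$, $\partial_x\theta>0$, $\partial_x\Lambda>0$ and $\partial_xu<0$.
\end{lemma}

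\begin{proof}
Any solution has $u'<0$ for small $r>0$, and $\eta=z/r$ is continuous with $\eta(0)=G(\xi)/N>0$. In the variable $x$, \eqref{ivp} is equivalent to
\begin{gather*}
\eta(x)=\int_0^1s^{N-1}\big[(p-1)x\eta^{p'}+G(u)\big](s^{p'}x)\,ds,\\
u(x)=\xi\exp\Big(-\frac1{p'}\int_0^x\eta^{p'-1}\Big).
\end{gather*}
Replace $x$ by $\delta x$, with $x\in[0,1]$. We get an equation $\eta=\Phi(\eta,\xi,\omega,\delta)$. The map $\Phi$ is smooth on the positive functions of $C^j[0,1]$ for each $j\ge0$, and $\Phi\equiv G(\xi)/N$ at $\delta=0$. The implicit function theorem gives existence, uniqueness and smoothness near $x=0$. Away from the origin, the system for $(\log u,z)$ is regular. The last assertions follow from the formula for $u$ and from
\[
\theta=x\eta^{p'-1},\qquad\Lambda=(p-1)(p')^2\,x\,\eta^{(p'-1)(p-2)}(\partial_x\theta)^2 .\qedhere
\]
\end{proof}

Below, $C_b$ is the space of bounded continuous functions on $[r_1,\infty)$, and $C_b^1$ consists of those whose derivative also lies in $C_b$.

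\begin{lemma}\label{lemA2}
Let $\bar\omega\in\cG_{\bar\xi}$. There are $r_1>0$ and a $C^1$ map $(\xi,\omega)\mapsto Z\in C_b$, defined near $(\bar\xi,\bar\omega)$, with $Z$ bounded away from $0$. As $r\to\infty$, $Z$ tends to $z_\infty(\omega)=(\frac\omega{p-1})^{1/p'}$, and its derivatives in $(\xi,\omega)$ tend to those of $z_\infty$. The function $\cD(\xi,\omega)=z(r_1)-Z(r_1)$ has the following properties.
\begin{enumerate}
\item[$(a)$] If $\cD>0$, then $\omega\in\cN_\xi$. If $\cD<0$, then $\omega\in\cO_\xi$. If $\cD=0$, then $z=Z$ on $[r_1,\infty)$ and $\omega\in\cG_\xi$.
\item[$(b)$] At $(\bar\xi,\bar\omega)$, the function $\partial_\omega(z-Z)$ vanishes identically if $\partial_\omega\cD=0$. It tends to $\pm\infty$ as $r\to\infty$ if $\pm\partial_\omega\cD>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar u,\bar z$ correspond to $(\bar\xi,\bar\omega)$, and put $\kappa=p\zeta_\infty(\bar\omega)$. Let $I$ be the closed interval with center $z_\infty(\bar\omega)$ and small radius $\varepsilon$. Take $r_1$ so large that $|\bar z-z_\infty(\bar\omega)|\le\varepsilon/2$ on $[r_1,\infty)$. We also require that \eqref{escape}, with $z_\infty=z_\infty(\bar\omega)$, holds for $r\ge r_1$ and all nearby $(\xi,\omega)$.

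For $b$ near $\bar u(r_1)$ and $z$ with values in $I$, put $u=b\exp(-\int_{r_1}^rz^{p'-1})$. Write \eqref{zeq} as $z'=\mathcal F(z,b,\omega)$. Since $u\le be^{-c(r-r_1)}$, the map $\mathcal F$ is $C^1$ with values in $C_b$, and
\[
(\partial_z\mathcal F)y=\Big(pz^{p'-1}-\frac{N-1}r\Big)y-(p'-1)W(u)\int_{r_1}^rz^{p'-2}y .
\]
Here $(r-r_1)W(u)\le Cb^{k_1}$. So if $\varepsilon$ is small and $r_1$ is large,
\begin{equation}\label{volt}
\big|(\partial_z\mathcal F)y-\kappa y\big|(r)\le\frac\kappa2\sup_{[r_1,r]}|y| .
\end{equation}
The operator $\frac d{dr}-\kappa:C_b^1\to C_b$ is invertible, and its inverse has norm $1/\kappa$ on $C_b$. By \eqref{volt}, $\frac d{dr}-\partial_z\mathcal F$ is invertible too.

The implicit function theorem gives solutions $Z$ of $Z'=\mathcal F(Z,b,\omega)$ near $\bar z$, with values in the interior of $I$ and of class $C^1$ in $(b,\omega)$. We take for $b$ the value at $r_1$ of the solution of \eqref{ivp}. As in Lemma~\ref{lem22}, $Z\to z_\infty(\omega)$. The difference quotients of $Z$ converge uniformly in $r$, so this limit may be differentiated in $(\xi,\omega)$.

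Let $y$ be either $z-Z$, for as long as $z\in I$, or $\partial_\omega(z-Z)$ at $(\bar\xi,\bar\omega)$. In both cases \eqref{volt} gives
\[
|y'-\kappa y|\le\frac\kappa2\sup_{[r_1,r]}|y|.
\]
If $y(r_1)=0$, then $y\equiv0$ by Gronwall's inequality. If $y(r_1)>0$, then $y'(r_1)>0$, and $y'\ge\kappa y/2$ for as long as $y$ increases. So $y$ keeps increasing and grows exponentially. The case $y(r_1)<0$ is symmetric. This proves $(b)$, and the case $\cD=0$ of $(a)$.

If $\cD>0$, it follows that $z$ reaches the upper end of $I$, and then it blows up by \eqref{escape}. So $\omega\in\cN_\xi$. If $\cD<0$, then $z$ reaches the lower end of $I$ and vanishes at a finite radius. So $\omega\in\cO_\xi$ by Lemma~\ref{lem21}.
\end{proof}

\end{document}
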